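\documentclass{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{construct}[thm]{Construction}
\newtheorem{ex}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bK}{\mathbb K}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bF}{\mathbb F}
\newcommand{\bG}{\mathbb G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
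\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\uB}{\underline{\mathcal B}}
\newcommand{\uN}{\underline{\mathcal N}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Sph}{Sph}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator*{\colim}{colim}

\begin{document}

\title[The solutions of the Stable Adams Conjecture]{Uniqueness of the $\mathbf J$-map and the solutions of the Stable Adams Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{55Q50, 55P47, 55R37}
\keywords{stable Adams conjecture, $\Gamma$-spaces, Galois symmetry}

\begin{abstract}
We show that the $J$-map is, up to homotopy, the only map of $\cF$-spaces which assigns to each complex vector space a sphere of twice its dimension. This holds integrally, locally and after completion, and it implies the Stable Adams Conjecture. We then classify the homotopies of $\cF$-spaces which solve the conjecture. At a prime $\ell$ their classes form the Galois group of $\bQ(\mu_{\ell^\infty},\ell^{1/\ell^\infty})$ over $\bQ$, and the space of solutions is homotopy discrete exactly when $\ell=2$. For real vector spaces, an Adams operation satisfies the $\cF$-space form of the conjecture exactly when its degree is an $\ell$-adic square.
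\end{abstract}

\maketitle

\section{Introduction}

Adams conjectured in \cite{Ad}, and Quillen \cite{Q} and Sullivan \cite{Su} proved, that the $J$-homomorphism is unchanged by the operation $\psi^p$ once $p$ is inverted. The Stable Adams Conjecture asks for such a homotopy between maps of spectra. Friedlander \cite[Thm 1.1]{F26}, correcting \cite{F80}, obtains one after completion at a prime $\ell\ne p$. Bhattacharya and Kitchloo \cite{BK} obtain one after localization at $\ell$. Both proofs extract from \'etale homotopy theory a homotopy between two maps of $\cF$-spaces.

Our main theorem says that any two such maps are homotopic. Let $\Lambda$ be either a proper subring of $\bQ$ or the ring $\bZ_\ell$ of $\ell$-adic integers. Let $\uB GL(\bC)$ be the $\cF$-space of complex vector spaces under direct sum. Let $\uB G_\Lambda(S^m)$ be the $\cF$-space of the localized or completed pointed spheres $S^{mn}_\Lambda$, $n\geq0$, under smash product. Both lie over the discrete $\cF$-space $\uN$ of natural numbers. The following is proved as Theorem \ref{thm:unique}.

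\begin{thm}\label{thm:A}
Let $m>0$ and consider maps $\uB GL(\bC)\to\uB G_\Lambda(S^m)$ of $\cF$-spaces over $\uN$. If $m$ is odd, there are none. If $m=2w$, each of them is homotopic to $V\mapsto S^{V^{\oplus w}}$.
\end{thm}

For $w=1$ this is the $J$-map $\cJ:V\mapsto S^V$. Applying the theorem to $\cJ\circ\psi^q$ gives the next statement (Corollary \ref{cor:adams}). Its cases $\Lambda=\bZ_\ell$ and $\Lambda=\bZ_{(\ell)}$ are the forms of the conjecture in \cite{F26} and \cite{BK}, and one may equally take $\Lambda=\bZ[1/q]$ for an integer $q\neq0$.

\begin{cor}
For each $q\in\Lambda^\times$ the maps of spectra
$$\mathbf J,\ \mathbf J\circ\psi^q:\ \mathbf{kU}_\Lambda\times_{\mathbf K(\Lambda,0)}\mathbf K(\bZ,0)\ \to\ \mathbf{BG}_\Lambda(\mathbf S)$$
are homotopic, by a homotopy which comes from $\cF$-spaces.
\end{cor}

Next we determine all the homotopies. A \emph{solution} at $\ell$ is a pair $(\psi,h)$, where $\psi$ is a self-equivalence of the completed $\cF$-space $\uB GL(\bC)_\ell$ and $h$ is a homotopy from $\cJ\circ\psi$ to $\cJ$. Solutions can be composed, and they form a grouplike monoid $\cA_\ell$. Sullivan's method attaches a solution to every element of $\Gal(\overline\bQ/\bQ)$. Theorem \ref{thm:galois}, restated here, shows that it produces all solutions and says when two of them agree.

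\begin{thm}\label{thm:B}
For every prime $\ell$ the Galois action induces an isomorphism
$$\Gal\big(\bQ(\mu_{\ell^\infty},\ell^{1/\ell^\infty})/\bQ\big)\ \xrightarrow{\ \sim\ }\ \pi_0\cA_\ell.$$
If $\ell=2$, the components of $\cA_\ell$ are contractible. If $\ell$ is odd, $\pi_1\cA_\ell\neq0$.
\end{thm}

For real bundles, the work of Madsen \cite{Mad} shows that the conjecture for $\psi^3$ does not deloop at the prime $2$. We settle the real case for $\cF$-spaces at every prime (Theorem \ref{thm:real}). A self-equivalence of $\uB O_\ell=\coprod_nB(O(n)_\ell)$ has a degree in $\bZ_\ell^\times$, namely its effect on $\pi_1(SO(2)_\ell)$; see Example \ref{ex:real}.

\begin{thm}\label{thm:C}
Let $\psi$ be a self-equivalence of the $\cF$-space $\uB O_\ell$. The maps $\cJ,\ \cJ\circ\psi:\uB O_\ell\to\uB G_{\bZ_\ell}(S^1)$ are homotopic if and only if the degree of $\psi$ is a square in $\bZ_\ell$. For the Frobenius at an odd prime $p\ne\ell$, this happens if and only if $\ell$ is a square modulo $p$.
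\end{thm}

Special $\cF$-spaces, that is, the special $\Gamma$-spaces of Segal \cite{Se}, model symmetric monoidal $\infty$-groupoids. We use the two languages interchangeably, and we do not equip $\cF$-spaces with sections over $\uN$. A map as in Theorem \ref{thm:A} is then a symmetric monoidal functor with values in spheres.

We study such a functor through its chains with coefficients in $\overline\bF_\ell$. By a theorem of Mandell, it is determined by its chain functor together with a comultiplication. A Tannakian argument shows that there is only one possible chain functor. The Sullivan conjecture then shows that the comultiplication is controlled by a single invariant in arity $\ell$. The proof of Theorem \ref{thm:A} uses no algebraic geometry.

Section \ref{sec:prelim} recalls the theorems just mentioned. Section \ref{sec:fib} equips every sphere-valued functor with a zero section. Section \ref{sec:lin} treats chain functors and Section \ref{sec:coalg} their comultiplications. In Section \ref{sec:adams} we determine the self-equivalences of $\uB GL(\bC)_\ell$ and find the Kummer class of $\ell$ in the Galois solutions. Section \ref{sec:main} assembles the proofs.

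Throughout, $k=\overline\bF_\ell$, chains and cochains have coefficients in $k$, and an algebra is an $E_\infty$-algebra over $k$. Mapping spaces, fibers, limits and colimits are derived. We write $X_\ell$ for the $H\bF_\ell$-localization of a space, which is its Bousfield--Kan completion when the components are nilpotent.

Several ideas are borrowed. Lemma \ref{lem:tannaka} is the derived form of the Tannakian description of maps between fiber functors \cite{De}. The removal of isotropy groups in Section \ref{sec:coalg} follows Arone, Dwyer and Lesh \cite{ADL}. The invariant in arity $\ell$ is a Frobenius map in the spirit of \cite{Yu} and \cite{Cm}. The filtration by rank in Section \ref{sec:adams} is modelled on \cite{AL}.

\section{Completions and Galois actions}\label{sec:prelim}

We use the Main Theorem and the Characterization Theorem of \cite{Man} in the following form.

\begin{thm}[Mandell]\label{thm:mandell}
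\begin{enumerate}
\item If $X$ has finitely many components, each nilpotent of finite type, then evaluation $X\to\Map_{\rm alg}(C^*(X),k)$ is an $\ell$-completion.
\item Let $R$ be an algebra with cohomology of finite type, with $H^0R=k$, and with $H^iR=0$ for $i<0$ and $i=1$. If $H^*R$ is spanned by classes fixed by the operation $\mathrm P^0$, then $R\simeq C^*(X)$ for a simply connected space $X$.
\end{enumerate}
\end{thm}

The first part of the next theorem is the generalized Sullivan conjecture \cite{Ca}, \cite{La}. The second is a case of Lannes' calculation of homotopy fixed points from equivariant cohomology \cite[\S\S3.1, 4.3]{La}.

\begin{thm}\label{thm:sullivan}
\begin{enumerate}
\item If $H$ is a finite $\ell$-group and $Y$ is a finite $H$-complex, then $(Y^H)_\ell\to(Y_\ell)^{hH}$ is an equivalence.
\item Let the cyclic group $C_\ell$ act on a simply connected $\ell$-complete space $X$ of finite type. Suppose that $H^*(X_{hC_\ell};\bF_\ell)\cong H^*(Y_{hC_\ell};\bF_\ell)$ as unstable algebras over $H^*(BC_\ell;\bF_\ell)$, where $Y$ is a finite $C_\ell$-complex with finitely many fixed points. Then $X^{hC_\ell}\simeq Y^{C_\ell}$, and corresponding points induce the same map to $H^*(BC_\ell;\bF_\ell)$.
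\end{enumerate}
\end{thm}

\begin{construct}\label{con:hat}
Regard $\cG=\Gal(\overline\bQ/\bQ)$ as a discrete group, with $\overline\bQ\subset\bC$. Let $Y\mapsto|Y|$ be the complex realization of Zariski sheaves of spaces on smooth $\bQ$-varieties. It preserves colimits and finite products. For a smooth variety $Y$, Artin's comparison theorem \cite{SGA4} identifies $C^*(|Y|)$ naturally with the \'etale cochains of $Y_{\overline\bQ}$, on which $\cG$ acts. Passing to limits, $\cG$ acts naturally on the algebra $C^*(|Y|)$ for every sheaf $Y$.

By Theorem \ref{thm:mandell}(1), $\cG$ therefore acts naturally on $\widehat Y=|Y|_\ell$ whenever $|Y|$ has finitely many components, each nilpotent of finite type. The functor $Y\mapsto\widehat Y$ preserves finite products. Naturality for the $\ell^n$-th power maps of $\bG_m$ shows that the action on the fundamental groupoid of $\widehat\bG_m$ is that of Kummer theory. In particular $\cG$ acts on $\pi_1\widehat\bG_m=\bZ_\ell(1)$ by the cyclotomic character $\chi$.
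\end{construct}

\section{Sphere fibrations over $\cF$-spaces}\label{sec:fib}

Let $\bK$ be $\bC$ or $\bR$. Let $\cI$ be the topological category of finite dimensional inner product spaces over $\bK$ and isometric embeddings, with direct sum as monoidal structure. Its subgroupoid $\cV$ of isomorphisms is $\uB GL(\bC)$ or $\uB O$. Localizing or completing the mapping spaces of $\cV$ gives $\cV_\Lambda$, written $\cV_\ell$ when $\Lambda=\bZ_\ell$.

Let $\Sph_\Lambda$ be the $\infty$-category of the spheres $S^n_\Lambda$, $n\ge0$, and all pointed maps, with the localized smash product. Let $\Perf$ be that of perfect complexes over $k$. We write $\Fun^\otimes$ for symmetric monoidal functors and monoidal transformations, and $\one$ for the constant functor at the unit.

\begin{lemma}\label{lem:formal}
Let $\cD=\Sph_\Lambda$, or let $\cD=\Perf$ and $\Lambda=\bZ_\ell$. Restriction gives equivalences
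$$\Fun^\otimes(\cV_\Lambda,\cD)\simeq\Fun^\otimes(\cV,\cD),\qquad \Fun^\otimes(\cI,\cD)\simeq\Fun^\otimes(\cV,\cD)_{\one/}.$$
\end{lemma}

\begin{proof}
Localization of mapping spaces preserves products and is left adjoint to the inclusion of the $\infty$-categories with local mapping spaces. These include $\cD$ and its arrow category. This gives the first equivalence.

For the second, embed $\cD$ in pointed local spaces or in $\Mod_k$, and give functor categories the Day convolution \cite[\S2.2.6]{Lu}. An embedding is an isomorphism together with a complement, so the restriction of $\cI(V,-)$ to $\cV$ is the free $\one$-module on $\cV(V,-)$. By the Barr--Beck theorem, functors on $\cI$ are symmetric monoidally equivalent to $\one$-modules in functors on $\cV$. Now pass to commutative algebras, which are lax symmetric monoidal functors, and retain the strong ones with values in $\cD$.
\end{proof}

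Thus extending a symmetric monoidal functor $B$ from $\cV$ to $\cI$ amounts to giving a \emph{zero section} $z:\one\to B$. Suppose that $\bK=\bC$ and that $B(\bC)$ is $S^{2w}_\ell$ or $k[2w]$. Pulling back a Thom class of $B(\bC)$ along $z$ gives the \emph{Euler class} in $H^{2w}(BU(1);k)$, defined up to a unit.

\begin{prop}\label{prop:zero}
Let $\bK=\bC$ and $w>0$. The space of symmetric monoidal functors $B:\cV\to\Sph_{\bZ_\ell}$ with $B(\bC)\simeq S^{2w}_\ell$ is equivalent, by restriction, to the space of such functors on $\cI$ with nonzero Euler class.
\end{prop}

\begin{proof}
Take $B$ on $\cV$ and use coefficients $\bF_\ell$. Let $x$ generate $H^2(BU(1))$ and let $u$ be a Thom class of $B(\bC)$ over $BU(1)$. Write $u^2=\epsilon x^wu$ and $\mathrm P(u)=f(x)u$, where $\mathrm P$ is the total reduced power (the total square if $\ell=2$). Then $f$ is a polynomial in $x^{\ell-1}$ with constant term $1$. Since the top operation on $u$ is $u^\ell$, the coefficient of $x^{w(\ell-1)}$ in $f$ is $\epsilon^{\ell-1}$.

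The corresponding class for $B(\bC^\ell)$ over $BU(\ell)$ restricts to $\prod_if(x_i)$ on the maximal torus. The cyclic permutation of coordinates has eigenvalues all the $\ell$-th roots of unity. So on $BC_\ell$ this class restricts to $\prod_{j\in\bF_\ell}f(jx)=f(x)^{\ell-1}$. But as a $C_\ell$-space $B(\bC^\ell)$ is the $\ell$-th smash power of $S^{2w}_\ell$, whatever $B$ is. Comparison with $V\mapsto S^{V^{\oplus w}}$ gives $f=(1+x^{\ell-1})^w$. Hence $\epsilon\neq0$, and we rescale $u$ to make $\epsilon=1$.

Now let $C_\ell$ act on each $V$ by scalars, and put $B^0(V)=B(V)^{hC_\ell}$. This is a lax symmetric monoidal functor with a monoidal map $B^0\to B$, natural in $B$. By the preceding calculation, $B(V)$ and $S^{V^{\oplus w}}$ have isomorphic $C_\ell$-equivariant cohomology as unstable algebras. Theorem \ref{thm:sullivan}(2) gives $B^0(V)\simeq S^0$, and the non-base point is the one at which the Thom class restricts nontrivially. Thom classes multiply, so a product of non-base points is a non-base point. Therefore $B^0$ is uniquely equivalent to $\one$, and $B^0\to B$ is a natural zero section with nonzero Euler class.

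Conversely, a zero section $z$ with nonzero Euler class induces an equivalence $\one=\one^0\to B^0$ over $B$. So the construction is inverse to restriction.
\end{proof}

\section{Linearized sphere fibrations}\label{sec:lin}

Put $\cT=\Fun^\otimes(\cI,\Perf)$, with the pointwise tensor product. There is a symmetric monoidal functor
$$\cI\to\cT,\qquad W\mapsto A_W,\qquad A_W(V)=\widetilde C_*(S^{V\otimes W}).$$
We write $A=A_\bK$, so that $A_{\bK^w}=A^{\otimes w}$.

\begin{lemma}\label{lem:tannaka}
For $B\in\cT$ there is an algebra $R_B$ such that $\Map_\cT(A,B)\simeq\Map_{\rm alg}(R_B,k)$. Its unit lies in a cofiber sequence
$$B(\bK)^\vee\xrightarrow{\ z^\vee\ }k\to R_B.$$
The scalars of norm one act on the algebra $R_B$, and this sequence is equivariant.
\end{lemma}

\begin{proof}
By the universal property of Day convolution \cite[\S4.8.1]{Lu}, the functor $B^\vee:\cI^{\rm op}\to\Mod_k$ extends to a symmetric monoidal, colimit preserving functor $\omega:\Fun(\cI,\Mod_k)\to\Mod_k$ with $\omega(C_*\cI(V,-))=B(V)^\vee$. Its right adjoint sends the commutative algebra $k$ to the commutative algebra $B$. So $R_B=\omega(A)$ has the first property, and the scalars act through their action on $A$. The unit sphere of $V$ is $\cI(\bK,V)$, whence a cofiber sequence
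$$C_*\cI(\bK,-)\to C_*\cI(0,-)\to A.$$
Apply $\omega$ to it.
\end{proof}

\begin{lemma}\label{lem:divide}
The functor $\cT\to\cT_{A/}$ sending $B$ to $1\otimes z:A\to A\otimes B$ is an equivalence.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:formal} these are the categories of objects of $\Fun^\otimes(\cV,\Perf)$ under $\one$ and under $A$. Since $\cV$ is a groupoid and each $A(V)$ is invertible, $A$ is an invertible object of $\Fun^\otimes(\cV,\Perf)$.
\end{proof}

\begin{prop}\label{prop:maps}
Suppose $1\le\dim W\le\dim W'$, with $\dim W=1$ if $\bK=\bR$. Then $\cI(W,W')\to\Map_\cT(A_W,A_{W'})$ is an $\ell$-completion.
\end{prop}

\begin{proof}
Let $W=\bK$, so that $\cI(W,W')$ is the unit sphere $S(W')$. By Lemma \ref{lem:tannaka} our map corresponds to a map of algebras $R_{A_{W'}}\to C^*(S(W'))$. Its linear dual is the map
$$C_*(S(W'))\to\mathrm{fib}\big(k\to\widetilde C_*(S^{W'})\big)$$
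which assigns to a unit vector the ray through it from $0$ to $\infty$. This is the equivalence given by the cofiber sequence $S(W')_+\to S^0\to S^{W'}$. Theorem \ref{thm:mandell}(1) finishes this case.

For $\bK=\bC$, Lemma \ref{lem:divide} gives a fiber sequence
$$\Map(A_W,A_{W'})\to\Map(A_{\bC\oplus W},A_{\bC\oplus W'})\to\Map(A,A_{\bC\oplus W'}).$$
It receives a map from the corresponding fibration of complex Stiefel manifolds. These are connected and simple, so that fibration is preserved by completion. We conclude by induction on $\dim W$.
\end{proof}

\begin{prop}\label{prop:objects}
\begin{enumerate}
\item Let $\bK=\bC$. If $B\in\cT$ has $B(\bC)\simeq k[2w]$ and nonzero Euler class, then $B\simeq A^{\otimes w}$.
\item Let $\bK=\bR$. A self-equivalence $\psi$ of $\cV_\ell$ acts on $\cT$ by Lemma \ref{lem:formal}, and $\psi^*A\simeq A$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) If $w=0$, then $z$ is an equivalence. Let $w>0$. By Lemma \ref{lem:tannaka} the algebra $R'=(R_B)^{hU(1)}$ over $C^*(BU(1))$ has cohomology $k[x]/(x^w)$. The powers of $x$ come from a space and so are fixed by $\mathrm P^0$. Theorem \ref{thm:mandell}(2) provides an algebra map $R'\to k$. By Theorem \ref{thm:mandell}(1), its restriction to $C^*(BU(1))$ is homotopic to the augmentation.

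The map $k\otimes_{C^*(BU(1))}R'\to R_B$ is an equivalence. Indeed, the analogous map is an equivalence for the trivial $U(1)$-module $k$, and the Postnikov tower builds $R_B$ from finitely many shifts of that module. We obtain an algebra map $R_B\to k$, that is, a map $A\to B$. By Lemma \ref{lem:divide}, $B\simeq A\otimes B'$. Euler classes multiply, so induction applies to $B'$.

(2) Since $(\psi^*A)(\bR)\simeq k[1]$, the algebra $R_{\psi^*A}$ is an ordinary commutative $k$-algebra of dimension two. It maps to the algebraically closed field $k$, so there is a map $A\to\psi^*A$. The same argument for $\psi^{-1}$ gives a map $\psi^*A\to A$. By Proposition \ref{prop:maps}, every endomorphism of $A$, and hence of $\psi^*A$, is invertible. So both maps are equivalences.
\end{proof}

\section{Coalgebra structures}\label{sec:coalg}

In this section either $\bK=\bC$ and $W=\bC^w$ with $w>0$, or $\bK=W=\bR$. Coalgebras are $E_\infty$-coalgebras without counit.

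\begin{defn}\label{def:moduli}
Let $\cM_W$ be the space of coalgebras in $\cT$ whose underlying object is equivalent to $A_W$, and let $\cC_W$ be the space of coalgebra structures on $A_W$. By Proposition \ref{prop:maps} there is a fiber sequence
\begin{equation}\label{eq:moduli}
\cC_W\to\cM_W\to B(\cI(W,W)_\ell).
\end{equation}
Moreover, $\cC_W$ is the space of maps from the nonunital commutative operad to the operad
$$\cO(a)=\Map_\cT(A_W,A_W^{\otimes a})\simeq\cI(W,W^{\oplus a})_\ell.$$
Taking the $\ell$-fold comultiplication, and using Theorem \ref{thm:sullivan}(1), we get a map
$$\phi:\cC_W\to\cO(\ell)^{hC_\ell}\simeq\cI(W,W)_\ell.$$
\end{defn}

\begin{prop}\label{prop:embed}
The space of symmetric monoidal functors $B:\cI\to\Sph_{\bZ_\ell}$ with $\widetilde C_*B\simeq A_W$ is a union of components of $\cM_W$.
\end{prop}

\begin{proof}
The diagonal makes each pointed space a coalgebra for the smash product, symmetric monoidally. So reduced chains give a symmetric monoidal functor from $\Sph_{\bZ_\ell}$ to coalgebras in $\Perf$. It is fully faithful by Theorem \ref{thm:mandell}(1), since these coalgebras are dual to nonunital algebras, or equivalently to augmented algebras. It remains fully faithful on applying $\Fun^\otimes(\cI,-)$.

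A coalgebra is a symmetric monoidal functor from the opposite of the category of finite sets and surjections. Interchanging the two variables identifies symmetric monoidal functors from $\cI$ to coalgebras in $\Perf$ with coalgebras in $\cT$.
\end{proof}

To analyze $\phi$ we need a fact about partitions. For $a\ge2$ let $\Pi_a$ be the nerve of the poset of partitions of $\{1,\dots,a\}$ other than the finest and the coarsest.

\begin{lemma}\label{lem:chain}
Let $\lambda_1<\dots<\lambda_r$ be a chain of $r\geq0$ such partitions, ordered from fine to coarse, with stabilizer $L\subset\Sigma_a$. Suppose that a Sylow $\ell$-subgroup $H$ of $L$ acts freely on $\{1,\dots,a\}$, with $s$ orbits.
\begin{enumerate}
\item Either $H=1$ and $r\le s-2$, or $|H|=\ell$ and $r\le s-1$.
\item If $s\geq2$, then $\ell$ is odd, and some element of $L$ commutes with $H$ and acts on the set of $H$-orbits as a transposition.
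\end{enumerate}
\end{lemma}

\begin{proof}
Adjoin the finest partition $\lambda_0$ and the coarsest partition $\lambda_{r+1}$. The transposition $\tau$ of two elements in a block of $\lambda_1$ lies in $L$. If $H=1$, then $s=a$ and both assertions follow.

Otherwise take $g\in H$ of order $\ell$. Let $i$ be maximal such that $g$ moves a block $b$ of $\lambda_i$. The blocks $g^jb$ lie in one block of $\lambda_{i+1}$. So the permutation which equals $g$ on their union and the identity elsewhere belongs to $L$. It has order $\ell$, so it is conjugate into $H$ and has no fixed point. Hence $i=r$, and the blocks of $\lambda_r$ are exactly the $g^jb$.

It follows that $L\cong L'\wr\Sigma_\ell$, where $L'$ stabilizes the chain induced on $b$. An element of order $\ell$ in one factor $L'$ would have fixed points, so there is none. Thus $|H|=\ell$ and $|b|=s$. The partitions $\lambda_0,\dots,\lambda_r$ have distinct restrictions to $b$, so $r\le s-1$. If $s\geq2$, then $\tau$ lies in a factor $L'$. So $\ell$ is odd, and $\prod_jg^j\tau g^{-j}$ is the required element.
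\end{proof}

\begin{prop}\label{prop:phi}
The fibers of $\phi$ are nonempty and connected. They are simply connected if $\bK=\bC$, and contractible if $\ell=2$.
\end{prop}

\begin{proof}
The Boardman--Vogt resolution \cite{BV} builds the nonunital commutative operad by freely attaching, in each arity $a\ge2$, the cone on the space of decomposable metric trees. This space is $\Sigma_a$-equivalent to $\Pi_a$, a chain of partitions corresponding to the tree of its blocks \cite{Ro}. Hence $\cC_W$ is the limit of a tower which starts at a point and whose $a$-th map is a base change of
\begin{equation}\label{eq:arity}
\cO(a)^{h\Sigma_a}\to\Map(\Pi_a,\cO(a))^{h\Sigma_a}.
\end{equation}

We refine this tower. Put $G=\Sigma_a$, $\Pi=\Pi_a$ and $X=\Map(EG,\cO(a))$. Let $D$ be the cone on $\Pi$. Let $E$ be a $G$-complex such that $E^H$ is contractible for $\ell$-subgroups $H$ and empty otherwise. Then (\ref{eq:arity}) is the restriction of $G$-maps
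$$\Map^G(D\times E,X)\to\Map^G(\Pi\times E,X).$$
Enlarge $\Pi\times E$ to $D\times E$ by adjoining one orbit type $G/H$ at a time, in order of decreasing $|H|$. Call the resulting map in the tower the \emph{step} $(a,H)$.

Put $N=N_G(H)/H$ and $Y=D^H\times E^H$. Let $Y_0\subset Y$ consist of $\Pi^H\times E^H$ and the points with isotropy larger than $H$. A proper subgroup of an $\ell$-group is proper in its normalizer, so the latter points are those with nontrivial isotropy in $N$. A fiber of the step is the space of $N$-equivariant extensions to $Y$ of a map $Y_0\to X^H$. If $H$ has $s$ orbits on $\{1,\dots,a\}$, Theorem \ref{thm:sullivan}(1) gives
$$X^H\simeq\cI(W,W^{\oplus s})_\ell.$$
In the complex case this space is simple and $(2s-2)$-connected, and $N$ acts trivially on its homotopy groups. In the real case it is $S^{s-1}_\ell$, and $N$ acts on homotopy groups through the sign of its permutation of the orbits.

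Suppose that $H$ does not act freely. Then $\Pi^{H'}$ is contractible for every $\ell$-group $H'\supset H$, because an $\ell$-subgroup with noncontractible fixed points on $\Pi$ acts freely \cite[\S6]{ADL}. So $Y_0\to Y$ is an equivalence, and so is the step.

Suppose from now on that $H$ acts freely. When $X^H$ is connected, its Postnikov tower shows that the fibers of the step are $c$-connected provided that the Borel cohomology groups $H^i_N(Y,Y_0;\pi_nX^H)$ vanish for $n-i\leq c$. We compute these groups for $\pi=\pi_nX^H$ by filtering $D^H$ by skeleta.

The $r$-cells of $(D^H,\Pi^H)$ are the $H$-fixed chains $\sigma$ of $r$ partitions. The orbit of $\sigma$ contributes, with a shift by $r$, the relative $N_\sigma$-equivariant Borel cohomology of the map from the poset of nontrivial $\ell$-subgroups of $N_\sigma$ to a point. If $\ell$ does not divide $|N_\sigma|$, this is $\pi^{N_\sigma}$ in degree zero. Otherwise it vanishes. Indeed, it vanishes for every $\bZ_{(\ell)}[N_\sigma]$-module on which some element of order $\ell$ acts trivially \cite[\S5]{ADL}. This covers all cases except $\bK=\bR$, $\ell=2$, where $\pi$ is an inverse limit of finite modules with trivial composition factors.

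Now $\ell$ is prime to $|N_\sigma|$ exactly when $H$ is a Sylow subgroup of $G_\sigma$. So $H^*_N(Y,Y_0;\pi)$ is computed by a complex with one term $\pi^{N_\sigma}$, in degree $r$, for each orbit of chains as in Lemma \ref{lem:chain}. There are four cases.

\begin{enumerate}
\item Suppose $|H|>\ell$, or $\ell=2$ and $s\ge2$. There are no such chains, and the step is an equivalence. This includes the case $X^H=S^0$: the calculation with $\pi=\bF_\ell$ shows that $(Y_0)_{hN}$ is connected, and $N$ acts trivially on $S^0$.
\item Suppose $\ell$ is odd and $H=1$. Then $i\le a-2$. A nonzero group has $n-i\ge a+1$ in the complex case and $n-i\ge1$ in the real case.
\item Suppose $\ell$ is odd, $|H|=\ell$ and $s\geq2$. Then $i\le s-1$. In the complex case a nonzero group has $n-i\geq s\ge2$. In the real case Lemma \ref{lem:chain}(2) shows that $\pi^{N_\sigma}=0$ for $n=s-1$, so again $n-i\ge1$.
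\item Suppose $|H|=\ell=a$. Then $Y_0$ is empty, and the step multiplies the previous stage by $(X^H)^{hN}$. This factor is $X^H$, since $N$ has order prime to $\ell$ and acts trivially. The projection to it is $\phi$.
\end{enumerate}

A fiber of $\phi$ is thus the limit of a tower from which step (4) has been removed. All remaining steps have fibers with the connectivity asserted in the proposition. The Milnor sequence gives the same connectivity for the limit.
\end{proof}

For odd $\ell$ the fibers need not be contractible.

\begin{prop}\label{prop:pi2}
If $W=\bC$ and $\ell$ is odd, then $\pi_2\cC_W\neq0$.
\end{prop}

\begin{proof}
Let $a=2\ell$ and let $H=C_\ell$ act on $\{1,2\}\times\bZ/\ell$. Let $F$ be the fiber of $\phi$ over the diagonal embedding $\delta:\bC\to\bC^\ell$, and let $F'$ be the stage of its tower reached by the step $(a,H)$. Later steps have simply connected fibers, so $\pi_2\cC_W=\pi_2F$ surjects onto $\pi_2F'$.

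Let $\lambda$ be the partition into the two $H$-orbits, and $\mu$ the partition into the pairs $\{1,2\}\times\{j\}$. Let $\gamma\subset D^H$ be the arc from $\lambda$ to $\mu$ through the cone point. Take a point of $F'$, with binary comultiplication $y\in\cO(2)=S^3_\ell$. Along $\gamma$ it gives a path in $X^H$ from $(\delta\oplus\delta)y$ to $y^{\oplus\ell}\delta$. These two formulas define the same equivalence $S^3_\ell\to X^H$. So we get a map from $F'$ to the free loop space $LS^3_\ell$.

On a fiber of the step $(a,H)$ this map lands in $\Omega S^3_\ell$. On $\pi_2$ it induces evaluation on $\gamma$,
$$H^1_N(Y,Y_0;\pi_3S^3_\ell)\to\pi_3S^3_\ell.$$
The vertex $\mu$ is isolated in $\Pi^H$, and $H$ is a Sylow subgroup of its stabilizer $\Sigma_2\wr\Sigma_\ell$. So the cochain equal to $1$ on the cones on the $N$-translates of $\mu$, and to $0$ elsewhere, is a cocycle of the complex described above. It evaluates to $\pm1$ on $\gamma$. Since $\pi_2\Omega S^3_\ell\to\pi_2LS^3_\ell$ is injective, $\pi_2F'\ne0$.
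\end{proof}

\section{Adams operations}\label{sec:adams}

We write $M=\uB GL(\bC)_\ell$ and $M_n=BU(n)_\ell$. The \emph{degree} of a self-map of $M$ over $\uN$ is its effect on $\pi_2M_1$. The space $\cA_\ell$ of solutions is the automorphism group of $M$ as an object over $\uB G_{\bZ_\ell}(S^2)$. We first give a form of the Galois solutions of \cite{Su}, \cite{F26} and \cite{BK}.

\begin{ex}\label{ex:galois}
For a vector bundle $V$, let $T(V)$ be the pointed Zariski sheaf $V/(V-0)$. Then $T(V)\wedge T(V')=T(V\oplus V')$ \cite{MV}. So the stack of pairs $(V,v\in T(V))$ is a commutative monoid over $\coprod BGL_n$, in which the base points form an ideal. This structure is expressed by diagrams of finite products, so Construction \ref{con:hat} can be applied in each rank.

We obtain a commutative monoid $\cE=\coprod\cE_n$ over $M$, with fibers $S^V_\ell$ and an ideal of base points, and $\cG$ acts on all these data. By monoidal straightening \cite{Ra}, the data describe the functor $\cJ:M\to\Sph_{\bZ_\ell}$. This gives a homomorphism $\cG\to\cA_\ell$, under which $\sigma$ has degree $\chi(\sigma)$.
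\end{ex}

\begin{ex}\label{ex:real}
Let $\psi$ be a self-equivalence of $\uB O_\ell$. An identification $\psi(\bR)\simeq\bR$ gives, by the monoidal structure, an identification $\psi(\bR^2)\simeq\bR^2$. So $\psi$ acts on $\pi_1(SO(2)_\ell)$ by a unit, its \emph{degree}. The choice does not matter, because $-1\in SO(2)$. Degrees multiply under composition.

The orthogonal groups of the forms $\sum x_i^2$, with block sum and permutation matrices, are defined over $\bQ$. Applying Construction \ref{con:hat} to these groups makes $\cG$ act on $\uB O_\ell$. The torus $SO_2$ is the twist of $\bG_m$ by $\bQ(i)$, so $\sigma$ has degree $\chi(\sigma)\,\sigma(i)/i$.
\end{ex}

\begin{prop}\label{prop:aut}
Restriction $\Aut(M)\to\Aut(M_1)$ is an equivalence. Thus the degree identifies $\pi_0\Aut(M)$ with $\bZ_\ell^\times$, and the scalars identify the identity component with $BU(1)_\ell$.
\end{prop}

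\begin{proof}
All degrees occur by Example \ref{ex:galois}, so it suffices to show that the fiber over the identity is contractible. We extend the identity one rank at a time.

For $m\geq2$, let $\cP_m$ be the category of finite sets $I$ with $|I|\geq2$, carrying positive integer weights $n_i$ of sum $m$. Its morphisms are the surjections which add weights. Given a commutative monoid structure in ranks below $m$, an extension to rank $m$ is a map $\colim_{\cP_m}\prod_iM_{n_i}\to M_m$. So the extensions of the identity to rank $m$ form the fiber, over the block sum maps, of
$$\Map(M_m,M_m)\to\lim_{\cP_m^{\rm op}}\Map\Big(\prod_iM_{n_i},M_m\Big).$$

We use two known facts. First, a self-map of $M_m$ which restricts to the inclusion on the maximal torus is homotopic to the identity \cite{JMO}, \cite{AG}. Second, if $K=\prod U(n_i)$ has center $Z$, the component of the inclusion in $\Map(BK,M_m)$ is $BZ_\ell=K(\bZ_\ell^I,2)$. To recall why, note that $K$ is the centralizer of $Z$ in $U(m)$. So the inclusion components of $\Map(BZ,BK_\ell)$ and $\Map(BZ,M_m)$ are both $BK_\ell$ \cite{No}. Taking homotopy fixed points for $K/Z$ identifies our component with the identity component of $\Map(BK,BK_\ell)$, which is $BZ_\ell$ by \cite{DW}.

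The space of extensions is therefore the fiber of
$$K(\bZ_\ell,2)\to\lim_{\cP_m^{\rm op}}K(\bZ_\ell^I,2)=\Map(|\cP_m^\bullet|,K(\bZ_\ell,2)),$$
where $\cP_m^\bullet$ is the category of objects of $\cP_m$ with a marked element. Split off from the marked element a new marked element of weight one, discarding the old one if its weight becomes zero. This defines an endofunctor of $\cP_m^\bullet$ with a natural map to the identity. It lands in the full subcategory where the mark has weight one, and this subcategory has the terminal object with weights $(1,m-1)$. So $|\cP_m^\bullet|$ is contractible, and so is the space of extensions.
\end{proof}

Let $\cA^0_\ell\subset\cA_\ell$ consist of the solutions of degree one, and put $\cG^0=\ker\chi$. For $t\in\bQ^\times$ let $\kappa_t:\cG^0\to\bZ_\ell(1)$ be the Kummer homomorphism, which records the action on the $\ell$-power roots of $t$.

\begin{prop}\label{prop:kummer}
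There is a homomorphism $c:\pi_0\cA^0_\ell\to\bZ_\ell(1)$ whose restriction to $\cG^0$ satisfies $2c=\pm\kappa_\ell$.
\end{prop}

\begin{proof}
Let $\rho_M:M_1\times BC_\ell\to M_\ell$ be the power map $L\mapsto L^{\oplus\ell}$. Let $\Theta$ be the space of pairs $(U,\theta)$, where $U:M_1\times BC_\ell\to M_{\ell-1}$ is a map and $\theta$ is a homotopy from $L\oplus U$ to $\rho_M$. Its definition uses only the monoid $M$, so $\Aut(M)$ acts on it.

The fiber of $(L,U)\mapsto(L,L\oplus U)$ over $(L,V)$ is $\cI(L,V)_\ell$. Hence $\Theta$ is the homotopy fixed point space of $U(1)\times C_\ell$ on $S(\bC^\ell)_\ell$, with $U(1)$ acting trivially. By Theorem \ref{thm:sullivan}(1), $\Theta\simeq\Map(BU(1),S^1_\ell)\simeq S^1_\ell$.

This equivalence has an algebraic description. Let $e=(1,\dots,1)\in\bQ^\ell$. For $t\in\bG_m$ take $U=L\otimes e^\perp$ and
$$\theta_t:L\oplus(L\otimes e^\perp)\to L^{\oplus\ell},\qquad(v,v')\mapsto tv\otimes e+v'.$$
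The family is defined over $\bQ$, so it gives a $\cG$-equivariant equivalence $\widehat\bG_m\to\Theta$. In particular $\pi_1\Theta=\bZ_\ell(1)$.

Suppose that a group $\Gamma$ acts on $M$ by maps of degree one, and that $y$ is a homotopy fixed point of $\Gamma$ on $\Theta$. For $g\in\Gamma$ there are two paths from $y$ to $gy$. One is part of the homotopy fixed point. The other comes from a path from $1$ to $g$ in $\Aut(M)$, which is unique up to homotopy by Proposition \ref{prop:aut}. Their difference defines a homomorphism $c_y:\pi_0\Gamma\to\pi_1\Theta$.

Each $t\in\bQ^\times$ is a homotopy fixed point of $\cG^0$. An element $\sigma\in\cG^0$ changes a path from $t$ to $t'$ by $\kappa_{t'/t}(\sigma)$. Sweeping this path along the homotopy from $1$ to $\sigma$ gives
\begin{equation}\label{eq:torsor}
c_t-c_{t'}=\pm\kappa_{t'/t}.
\end{equation}
Passage to the dual bundle is an automorphism of the monoid $\coprod BGL_n$ defined over $\bQ$. It thus gives a $\cG$-equivariant automorphism of $M$. It replaces $\theta_t$ by its inverse transpose, which is $\theta_{1/(\ell t)}$ because $e\cdot e=\ell$. So it acts by $-1$ on $\pi_1\Theta$ and sends the point $1$ to $1/\ell$. Naturality gives $c_{1/\ell}=-c_1$, and (\ref{eq:torsor}) yields $2c_1=\pm\kappa_\ell$.

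It remains to show that the homotopy fixed point $1$ of $\cG$ is the restriction of a homotopy fixed point $y$ of $\cA_\ell$; we then take $c=c_y$. The group $\cA_\ell$ acts on the monoid $\cE$ over $M$. Let $Q$ be the space of maps $\cE_1\times BC_\ell\to\cE_\ell$ over $\rho_M$. The power map $\rho_\cE$ is a homotopy fixed point of $\cA_\ell$ on $Q$. By Theorem \ref{thm:sullivan}(1), the space of sections of $\cE_n\to M_n$ is $\{0,\infty\}$ for $n>0$, so the zero section is invariant. Smashing with the zero section of $U$ and applying $\theta$ therefore defines an $\cA_\ell$-equivariant map $\Theta\to Q$.

Again by Theorem \ref{thm:sullivan}(1), $Q\simeq\Map(S^\bC,S^\bC_\ell)^{hU(1)}$. As $S^\bC$ is the unreduced suspension of a free orbit, the component $Q_0$ of $\rho_\cE$ is the space of paths in $S^2_\ell$ from $0$ to $\infty$. The map $\Theta\to Q_0$ sends $t$ to the ray through $t$, so it is the suspension map $S^1_\ell\to\Omega S^2_\ell$. Hence $\Theta$ is equivariantly equivalent to the $1$-type of $Q_0$, and $\rho_\cE$ determines a homotopy fixed point $y$ on $\Theta$. Finally, the image of $\theta_1$ and $\rho_\cE$ both come from the map of stacks $(L,v)\mapsto(L^{\oplus\ell},(v,\dots,v))$. So $y$ restricts to $1$.
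\end{proof}

\section{The Stable Adams Conjecture}\label{sec:main}

We can now prove the results of the introduction.

\begin{thm}\label{thm:unique}
Let $m>0$. The space of maps $\uB GL(\bC)\to\uB G_\Lambda(S^m)$ over $\uN$ is empty if $m$ is odd, and nonempty and connected if $m=2w$. For $\Lambda=\bZ_\ell$ and $m=2w$ it is $\cM_{\bC^w}$.
\end{thm}

\begin{proof}
Let $B$ be such a map. The interchange of factors of $B(\bC)\wedge B(\bC)$ has degree $(-1)^m$, and it is induced by an element of the connected group $U(2)$. So $m=2w$. Write $\cJ^w$ for the map $V\mapsto S^{V^{\oplus w}}$.

Let $\Lambda=\bZ_\ell$. By Propositions \ref{prop:zero}, \ref{prop:objects}(1) and \ref{prop:embed}, the space of maps is a union of components of $\cM_{\bC^w}$, and it contains $\cJ^w$. Since $U(w)$ is connected, Proposition \ref{prop:phi} and (\ref{eq:moduli}) show that $\cM_{\bC^w}$ is connected.

Let $\Lambda$ be a proper subring of $\bQ$, and let $\ell$ range over the primes not invertible in $\Lambda$. Let $Y$ be the $\cF$-space of oriented spheres $S^{mn}_\Lambda$. Each $BU(n)$ is simply connected, so an orientation of $B(\bC)$ lifts $B$ to $Y$. The resulting Thom class satisfies $u^2=\epsilon x^wu$ with $\epsilon\in\Lambda$. By the complete case $\epsilon$ is a unit at each $\ell$, so $\epsilon\in\Lambda^\times$. Change the orientation to make $\epsilon=1$, as it is for $\cJ^w$. Then an equivalence $B_\ell\simeq\cJ^w_\ell$ must preserve orientations.

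The spaces $Y_n$ are simply connected and of finite type over $\Lambda$. Their completions classify oriented completed spheres, as one sees on homotopy groups. The arithmetic square gives an equivalence of $\cF$-spaces
$$Y\simeq Y_\bQ\times_{(\prod Y_\ell)_\bQ}\prod_\ell Y_\ell.$$
The map to $\cV$ from the free commutative monoid $\coprod B(U(1)\wr\Sigma_n)$ on $BU(1)$ is a rational homology equivalence. So if $Y'$ is either of the two rational corners, then $\Map(\cV,Y')\simeq\Map(BU(1),Y'_1)$ for maps over $\uN$.

Now $Y_1$ has rational homotopy only in degree $m$, coming from $\pi_{2m-1}S^m$. So $Y'_1$ is an Eilenberg--Mac Lane space in degree $m$. The components of $\Map(BU(1),Y'_1)$ are distinguished by $\epsilon$, and they are simply connected because $m-1$ is odd. Thus $B$ and $\cJ^w$ are homotopic as maps to $Y_\bQ$ and to $\prod Y_\ell$, and the two homotopies agree in the remaining corner. Hence $B\simeq\cJ^w$.
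\end{proof}

For $q\in\bZ_\ell^\times$, let $\psi^q$ be the self-equivalence of $\cV_\ell$ of degree $q$. By Proposition \ref{prop:aut} it is the Galois model of the Adams operation used in \cite[\S9]{F26}. For $\Lambda\subset\bQ$ and $q\in\Lambda^\times$, apply the arithmetic square above with $Y=\cV_\Lambda$. Maps to the rational corners are classified by their degrees, so the maps of degree $q$ glue to a self-equivalence $\psi^q$ of $\cV_\Lambda$.

\begin{cor}\label{cor:adams}
For $q\in\Lambda^\times$, the maps $\cJ,\ \cJ\circ\psi^q:\uB GL(\bC)_\Lambda\to\uB G_\Lambda(S^2)$ are homotopic. So are the associated maps of spectra
$$\mathbf J,\ \mathbf J\circ\psi^q:\ \mathbf{kU}_\Lambda\times_{\mathbf K(\Lambda,0)}\mathbf K(\bZ,0)\ \to\ \mathbf{BG}_\Lambda(\mathbf S).$$
\end{cor}

\begin{proof}
Combine Theorem \ref{thm:unique} with Lemma \ref{lem:formal}, and pass to group completions.
\end{proof}

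\begin{thm}\label{thm:galois}
The map $\cG\to\pi_0\cA_\ell$ is surjective, and its kernel is the subgroup fixing $\bQ(\mu_{\ell^\infty},\ell^{1/\ell^\infty})$. The space $\cA_2$ is homotopy discrete, while $\pi_1\cA_\ell\ne0$ for odd $\ell$.
\end{thm}

\begin{proof}
By Theorem \ref{thm:unique} there is a fiber sequence $\cA_\ell\to\Aut(M)\to\cM_\bC$. Consider the composite of the second map with $\cM_\bC\to BU(1)_\ell$. On loops it carries the scalar automorphisms of the identity functor to the scalar automorphisms of $A$. By Proposition \ref{prop:aut} it is therefore an equivalence on the identity component of $\Aut(M)$. From (\ref{eq:moduli}) we get $\cA^0_\ell\simeq\Omega\cC_\bC$. Together with Proposition \ref{prop:phi} we also get isomorphisms of groups
$$\pi_0\cA_\ell^0\cong\pi_1\cM_\bC\cong\pi_1\cC_\bC\cong\bZ_\ell.$$
The assertions about higher homotopy follow from Propositions \ref{prop:phi} and \ref{prop:pi2}.

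The image of $\kappa_\ell$ is $2\bZ_\ell(1)$. For odd $\ell$ this holds because $\ell^{1/\ell}$ lies in no abelian extension of $\bQ$. For $\ell=2$ it holds because $\sqrt2\in\bQ(\mu_8)$, while $2^{1/4}$ lies in no abelian extension. By Proposition \ref{prop:kummer}, the composite
$$\cG^0\to\pi_0\cA^0_\ell\xrightarrow{\ c\ }\bZ_\ell(1)$$
is thus surjective, with kernel $\ker\kappa_\ell$. Every surjective endomorphism of the group $\bZ_\ell$ is bijective, so $c$ is an isomorphism. Hence $\cG^0/\ker\kappa_\ell\cong\pi_0\cA^0_\ell$. The degree identifies both $\cG/\cG^0$ and $\pi_0\cA_\ell/\pi_0\cA^0_\ell$ with $\bZ_\ell^\times$, which completes the proof.
\end{proof}

\begin{thm}\label{thm:real}
A self-equivalence $\psi$ of $\uB O_\ell$ satisfies $\cJ\circ\psi\simeq\cJ$ if and only if its degree $q$ is a square in $\bZ_\ell$. For a Frobenius element at an odd prime $p\neq\ell$, this means that $\ell$ is a square modulo $p$.
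\end{thm}

\begin{proof}
Suppose that $h:\cJ\to\cJ\circ\psi$ is a monoidal equivalence, and identify $\psi(\bR)$ with $\bR$. If $h$ has degree $d$ on $S^\bR_\ell$, it has degree $d^2$ on $S^{\bR^2}_\ell$. Over $BSO(2)$, with coefficients $\bZ_\ell$, the Thom classes $u$ of $\cJ$ and $u'$ of $\cJ\circ\psi$ satisfy
$$u^2=xu,\qquad u'^2=qxu',\qquad h^*u'=d^2u.$$
Therefore $q=d^2$.

For the converse, Proposition \ref{prop:objects}(2) shows that $\pi_0\Aut(\uB O_\ell)$ acts on $\pi_0\cM_\bR$. Since $\cI(\bR,\bR)=S^0$, this set has at most two elements by Proposition \ref{prop:phi}. So the stabilizer $\Gamma$ of the class of $\cJ$ has index at most two. By Proposition \ref{prop:embed}, each $\psi\in\Gamma$ satisfies $\cJ\circ\psi\simeq\cJ$. Hence $\Gamma$ lies in the subgroup $\Gamma'$ of elements of square degree.

By Example \ref{ex:real}, $\Gamma'$ is a proper subgroup. For odd $\ell$, take $\sigma$ fixing $i$ with $\chi(\sigma)$ a nonsquare; for $\ell=2$, take $\chi(\sigma)=5$. So $\Gamma=\Gamma'$.

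A Frobenius element at $p$ has degree $(-1)^{(p-1)/2}p$. The last assertion is now quadratic reciprocity and its supplement.
\end{proof}

\begin{remark}
Theorems \ref{thm:unique}, \ref{thm:galois} and \ref{thm:real} concern $\cF$-spaces. The homotopies they provide pass to spectra, but we do not claim that the uniqueness and nonexistence statements do. For odd $\ell$ we have shown that $\cA_\ell$ has higher homotopy, but we have not computed it.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Ad} J.F. Adams, \emph{On the groups $J(X)$. I}, Topology \textbf{2} (1963), 181--195.

\bibitem{AG} K.K.S. Andersen, J. Grodal, \emph{The classification of 2-compact groups}, J. Amer. Math. Soc. \textbf{22} (2009), 387--436.

\bibitem{ADL} G. Arone, W. Dwyer, K. Lesh, \emph{Bredon homology of partition complexes}, Doc. Math. \textbf{21} (2016), 1227--1268; arXiv:1306.0056.

\bibitem{AL} G. Arone, K. Lesh, \emph{Augmented $\Gamma$-spaces, the stable rank filtration, and a $bu$ analogue of the Whitehead conjecture}, Fund. Math. \textbf{207} (2010), 29--70.

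\bibitem{SGA4} M. Artin, A. Grothendieck, J.-L. Verdier, \emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas, Tome 3}, Lecture Notes in Math. \textbf{305}, Springer, 1973.

\bibitem{BK} P. Bhattacharya, N. Kitchloo, \emph{The $p$-local stable Adams conjecture: Erratum}, arXiv:1803.11014.

\bibitem{BV} J.M. Boardman, R.M. Vogt, \emph{Homotopy invariant algebraic structures on topological spaces}, Lecture Notes in Math. \textbf{347}, Springer, 1973.

\bibitem{Ca} G. Carlsson, \emph{Equivariant stable homotopy and Sullivan's conjecture}, Invent. Math. \textbf{103} (1991), 497--525.

\bibitem{Cm} S. Carmeli, \emph{On the strict Picard spectrum of commutative ring spectra}, arXiv:2208.03073.

\bibitem{De} P. Deligne, \emph{Cat\'egories tannakiennes}, The Grothendieck Festschrift II, Birkh\"auser, 1990, 111--195.

\bibitem{DW} W. Dwyer, C. Wilkerson, \emph{The center of a $p$-compact group}, Contemp. Math. \textbf{181} (1995), 119--157.

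\bibitem{F80} E. Friedlander, \emph{The infinite loop Adams conjecture via classification theorems for $\cF$-spaces}, Math. Proc. Camb. Phil. Soc. \textbf{87} (1980), 109--150.

\bibitem{F26} E. Friedlander, \emph{The Stable Adams Conjecture}, arXiv:2608.23797.

\bibitem{JMO} S. Jackowski, J. McClure, B. Oliver, \emph{Self homotopy equivalences of classifying spaces of compact connected Lie groups}, Fund. Math. \textbf{147} (1995), 99--126.

\bibitem{La} J. Lannes, \emph{Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe ab\'elien \'el\'ementaire}, Publ. Math. IH\'ES \textbf{75} (1992), 135--244.

\bibitem{Lu} J. Lurie, \emph{Higher Algebra}, 2017.

\bibitem{Mad} I. Madsen, \emph{On the action of the Dyer--Lashof algebra in $H_*(G)$}, Pacific J. Math. \textbf{60} (1975), 235--275.

\bibitem{Man} M. Mandell, \emph{$E_\infty$ algebras and $p$-adic homotopy theory}, Topology \textbf{40} (2001), 43--94.

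\bibitem{MV} F. Morel, V. Voevodsky, \emph{$\mathbb A^1$-homotopy theory of schemes}, Publ. Math. IH\'ES \textbf{90} (1999), 45--143.

\bibitem{No} D. Notbohm, \emph{Maps between classifying spaces}, Math. Z. \textbf{207} (1991), 153--168.

\bibitem{Q} D. Quillen, \emph{The Adams conjecture}, Topology \textbf{10} (1971), 67--80.

\bibitem{Ra} M. Ramzi, \emph{A monoidal Grothendieck construction for $\infty$-categories}, arXiv:2209.12569.

\bibitem{Ro} A. Robinson, \emph{Partition complexes, duality and integral tree representations}, Algebr. Geom. Topol. \textbf{4} (2004), 943--960.

\bibitem{Se} G. Segal, \emph{Categories and cohomology theories}, Topology \textbf{13} (1974), 293--312.

\bibitem{Su} D. Sullivan, \emph{Genetics of homotopy theory and the Adams conjecture}, Ann. of Math. \textbf{100} (1974), 1--79.

\bibitem{Yu} A. Yuan, \emph{Integral models for spaces via the higher Frobenius}, J. Amer. Math. Soc. \textbf{36} (2023), 107--175.

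\end{thebibliography}
\end{document}
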